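\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\def\uu{\mathbf{u}}\def\vv{\mathbf{v}}\def\ww{\mathbf{w}}\def\zz{\mathbf{z}}
\def\yy{\mathbf{y}}\def\bb{\mathbf{b}}\def\dd{\mathbf{d}}\def\hh{\mathbf{h}}
\def\gv{\mathbf{g}}\def\ev{\mathbf{e}}
\def\R{\mathbb{R}}\def\PP{\mathbb{P}}\def\EE{\mathbb{E}}\def\AS{\mathbf{A}}
\def\Hs{\mathbf{H}_\sigma}\def\Vs{\mathbf{V}_\sigma}
\def\cB{\mathcal{B}}\def\cS{\mathcal{S}}\def\cW{\mathcal{W}}\def\cM{\mathcal{M}}
\def\cG{\mathcal{G}}\def\cT{\mathcal{T}}\def\cC{\mathcal{C}}\def\cN{\mathcal{N}}
\def\cL{\mathcal{L}}\def\sF{\mathsf{F}}
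\def\pb{\bar p}\def\qb{\bar q}\def\md{\,\mathrm{d}}\def\eps{\varepsilon}

\begin{document}

\title{Sharp Uniqueness Classes and Critical Blow-up Criteria for a Hydrodynamic
Phase-field Model of Functionalized Membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier--Stokes equations coupled with the sixth-order functionalized
Cahn--Hilliard equation in a bounded domain of $\R^3$, with variable viscosity and mobility.
Wu and Yang proved uniqueness and continuation of solutions under non-endpoint conditions of
Serrin type. We treat the endpoint. Let $X$ be the Lorentz space $L^{3,r}$, or the critical Besov
space of Stokes type with integrability exponent $3<p<\infty$ and summability exponent $r$.
For $r<\infty$, an initial velocity in $X$ and any phase function of finite energy generate a
locally unique weak solution. It is strong for positive times, and the $X$-norm of its velocity
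tends to infinity at a finite blow-up time. Hence $L^\infty(0,T;X)$ is a uniqueness class.
For $r=\infty$ it is not: in every smooth bounded domain and for every initial phase function, we
construct a continuum of weak solutions with the same data and with velocities in
$L^\infty(0,T;L^{3,\infty})$. This last result uses the unstable self-similar profile obtained
with computer assistance by Hou, Wang and Yang.
\end{abstract}

\section{Introduction}

Amphiphilic molecules in a solvent assemble into bilayer membranes. A diffuse interface
description of such mixtures, which goes back to Gompper and Schick \cite{GS}, rests on the
functionalized Cahn--Hilliard energy
\[
E(\phi)=\int_\Omega\Big[\frac12\big(-\Delta\phi+f(\phi)\big)^2
+\eta\Big(\frac12|\nabla\phi|^2+F(\phi)\Big)\Big]\md x ,
\]
where $F(s)=\frac14(s^2-1)^2$, $f=F'$ and $\eta\in\R$. If the mixture moves as an incompressible
viscous fluid with velocity $\uu$, one is led to the system
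\begin{align}
&\partial_t\uu+(\uu\cdot\nabla)\uu-\nabla\cdot(2\nu(\phi)D\uu)+\nabla P=\mu\nabla\phi,
\qquad \nabla\cdot\uu=0,\label{NS}\\
&\partial_t\phi+\uu\cdot\nabla\phi=\nabla\cdot(m(\phi)\nabla\mu),\label{CH}\\
&\mu=-\Delta\omega+f'(\phi)\omega+\eta\omega,\qquad \omega=-\Delta\phi+f(\phi),\label{pot}
\end{align}
in a bounded domain $\Omega\subset\R^3$, where $D\uu$ is the symmetric part of $\nabla\uu$. The
boundary and initial conditions are
\begin{equation}\label{IBC}
\uu=\mathbf 0,\quad \partial_{\mathbf n}\phi=\partial_{\mathbf n}\Delta\phi
=\partial_{\mathbf n}\mu=0\ \text{ on }\partial\Omega,\qquad (\uu,\phi)|_{t=0}=(\uu_0,\phi_0).
\end{equation}

Wu and Yang \cite{WY} derived this model and constructed global weak solutions, as well as local
strong solutions for data in $H^1\times H^5$. They showed that the condition
$\uu\in L^q(0,T;L^p)$, with $2/q+3/p=1$ and $p>3$, implies uniqueness and excludes blow-up, and
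they gave related conditions on derivatives of $\uu$. All their criteria have $q<\infty$.
Optimal control in two dimensions was studied later by Signori and Wu \cite{SW}.

For the Navier--Stokes equations with constant viscosity, the endpoint $L^\infty(0,T;L^3)$ was
settled by Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. In $\R^3$, Seregin \cite{Ser} proved
that the $L^3$-norm has an infinite limit at a blow-up time. Lorentz spaces were treated in
\cite{Phuc} and critical Besov spaces in \cite{GKP,Alb,AB19}, and Barker \cite{Bar} obtained
weak-strong uniqueness for Besov data. In the presence of a no-slip boundary, the closest results
are those of Barker and Seregin \cite{BS} for the half-space and of Albritton and Barker
\cite{AB20} for curved boundaries. They assume a bound in $L^3$ or $L^{3,\infty}$ along a sequence
of times, and a Besov version is suggested as a possibility in a remark of \cite{AB20}.

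In the opposite direction, Jia and \v Sver\'ak \cite{JS15} linked non-uniqueness to the instability
of self-similar solutions. Albritton, Bru\'e and Colombo proved non-uniqueness with a singular
external force, first in $\R^3$ \cite{ABC22} and then in bounded domains \cite{ABC23}. Unforced
examples in $\R^3$ are due to Hou, Wang and Yang \cite{HWY}, whose proof was formalized in
\cite{Lean}; see also \cite{CIJP}. Hou, Qin, Song and Zhang \cite{HQSZ} gave an analytic
construction and showed that $L^{3,\infty}$ is the threshold for uniqueness in the Lorentz scale
on $\R^3$.

The aim of this paper is to locate the threshold for problem \eqref{NS}--\eqref{IBC}, under the
structural assumptions of \cite{WY}. We prove local well-posedness for velocities in critical
Besov spaces and phase functions in $H^2$ (Theorem \ref{T1}). We show that the critical norms with
finite summability exponent $r$ diverge at a blow-up time (Theorem \ref{T2}). We then prove that a
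bound on such a norm implies uniqueness if $r<\infty$ (Theorem \ref{T3}), and that it does not if
$r=\infty$ (Theorem \ref{T4}). For constant $\phi_0$ the system reduces to the unforced
Navier--Stokes equations. To our knowledge, the Besov case of Theorem \ref{T2} and
Theorem \ref{T4} are new in bounded domains even then.

The proofs use the splitting method of Calder\'on \cite{Cal}, in a form adapted to Besov spaces as
in \cite{Bar,Alb}, and the rescaling and backward uniqueness scheme of \cite{ESS,Ser,BS}. The main
obstacle is the viscosity $\nu(\phi)$, which is rough and far from constant. We handle it by a
duality argument that transfers estimates from the ordinary Stokes system
(Lemma \ref{Lsmall}). We also let the centre of the rescaling follow a point of concentration.
As a result, no $\eps$-regularity theory is needed at the boundary or for variable viscosity.

Some questions remain open. We do not show that the $L^{3,\infty}$-norm itself must be unbounded at
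a blow-up time, and we do not treat $p=\infty$. Theorem \ref{T4} depends on the computer-assisted
result of the preprint \cite{HWY}, quoted as Proposition \ref{PHWY}. The other theorems do not.

Section 2 contains the notation and the statements. Section 3 deals with critical initial data,
Section 4 with blow-up and conditional uniqueness, and Section 5 with non-uniqueness.

\section{Main Results}

\subsection{Preliminaries}

Throughout, $\Omega\subset\R^3$ is a bounded domain with smooth boundary, and
\[
\nu,m\in C^2(\R),\qquad \nu\ge\nu_*>0,\qquad m\ge m_*>0.
\]
We write $\|\cdot\|_\ell$ for the $L^\ell$-norm, $\|\cdot\|=\|\cdot\|_2$, and $L^sL^\ell$ for
$L^s(I;L^\ell)$ when the interval $I$ is clear. The spaces $\Hs$ and $\Vs$ are the closures of the
solenoidal test fields in $L^2(\Omega)$ and $H^1(\Omega)$. The space $H^2_N$ consists of the
$\phi\in H^2$ with $\partial_{\mathbf n}\phi=0$, and $H^4_N=\{\phi\in H^2_N:\Delta\phi\in H^2_N\}$.

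Let $\PP$ be the Helmholtz projection and $\AS$ the Stokes operator. For $1<\ell<\infty$,
$\ell\le k\le\infty$, $j\in\{0,1\}$ and $t>0$, we have (see \cite{Giga}; the case $k=\infty$ follows
by interpolation inequalities)
\begin{equation}\label{sg}
\|\nabla^je^{-t\AS}\PP\hh\|_k\le Ct^{-\frac j2-\frac32(\frac1\ell-\frac1k)}\|\hh\|_\ell,\qquad
\|\AS e^{-t\AS}\PP\hh\|_\ell\le Ct^{-1}\|\hh\|_\ell .
\end{equation}
By duality, $e^{-t\AS}\PP\nabla\cdot$ obeys the first bound with $j=1$ when $k<\infty$.

Let $3<p<\infty$, $2/q+3/p=1$ and $1\le r\le\infty$. For $\vv\in\Hs$ and $0<\lambda\le1$, put
\[
\|\vv\|_{\cB_{p,r}}=\Big\|\tau^{1/q}\|e^{-\tau\AS}\vv\|_p\Big\|_{L^r((0,1),\mathrm d\tau/\tau)},
\qquad M_\lambda(\vv)=\sup_{0<\tau\le\lambda^2}\tau^{1/q}\|e^{-\tau\AS}\vv\|_p .
\]
On $\R^3$ the first expression is the usual norm of $B^{-1+3/p}_{p,r}$. Let $\cB_{p,r}$ be the set
of $\vv\in\Hs$ for which it is finite, and let $\cB^0_p$ be the set of $\vv\in\Hs$ with
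$M_\lambda(\vv)\to0$ as $\lambda\to0$. Then
\begin{equation}\label{emb}
\Hs\cap L^{3,r}\hookrightarrow\cB_{p,r}\hookrightarrow\cB_{p,\infty}\quad(1\le r\le\infty),
\qquad \cB_{p,r}\subset\cB_p^0\quad(r<\infty).
\end{equation}
The first embedding follows by real interpolation of \eqref{sg} between $\ell=2$ and $\ell=p$. The
other two follow from $\|e^{-\tau\AS}\vv\|_p\le C\|e^{-\tau'\AS}\vv\|_p$ for
$\tau'\in(\tau/2,\tau)$. By Fatou's lemma, $\|\cdot\|_{\cB_{p,r}}$ is sequentially lower
semicontinuous for weak convergence in $\Hs$. Recall also that $L^{3,3}=L^3$.

We use the notions of solution from \cite{WY}.

\begin{definition}
Let $(\uu_0,\phi_0)\in\Hs\times H^2_N$. A weak solution is a pair $(\uu,\phi)$ such that, for every
finite $T$,
\begin{gather}
\uu\in C_w([0,T];\Hs)\cap L^2(0,T;\Vs),\qquad \mu\in L^2(0,T;H^1),\notag\\
\phi\in C([0,T];H^2_N)\cap L^2(0,T;H^5\cap H^4_N)\cap H^1(0,T;(H^1)^*),\label{class}
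\end{gather}
the initial data are attained, \eqref{NS} and \eqref{CH} hold against test functions in $\Vs$ and
$H^1$, \eqref{pot} holds a.e., and
\begin{equation}\label{EI}
\Big[\frac12\|\uu\|^2+E(\phi)\Big]_{t_0}^t+\int_{t_0}^t\!\int_\Omega
\big(2\nu(\phi)|D\uu|^2+m(\phi)|\nabla\mu|^2\big)\le0\qquad\text{for all }t\ge t_0
\end{equation}
holds for $t_0=0$ and for a.e. $t_0>0$. A time $t_0$ for which \eqref{EI} holds is called good.
The solution is strong on an interval if, on each compact subinterval,
$\uu\in L^\infty\Vs\cap L^2H^2\cap H^1\Hs$ and $\phi\in L^\infty H^5\cap L^2H^6\cap H^1H^2$.
\end{definition}

A solution that is strong on an open interval satisfies the energy equality there, so every time in
that interval is good.

\begin{proposition}[{\cite[Theorems 2.1--2.4]{WY}}]\label{PWY}
Let $3<p<\infty$ and $2/q+3/p=1$.
\begin{itemize}
\item[(i)] Every datum in $\Hs\times H^2_N$ has a weak solution.
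\item[(ii)] Two weak solutions with the same data coincide on $[0,T]$ if one of the velocities
belongs to $L^q(0,T;L^p)$.
\item[(iii)] Every datum in $\Vs\times(H^5\cap H^4_N)$ has a local strong solution. A strong
solution on $[0,T)$ with $\uu\in L^q(0,T;L^p)$ extends as a strong solution beyond $T$.
\end{itemize}
\end{proposition}

Almost every time is good and carries data as in (iii). Restarting a weak solution at such a time
and using (ii) and (iii), we obtain
\begin{equation}\label{Reg}
\uu\in L^q(t_0,t_1;L^p)\ \Longrightarrow\ (\uu,\phi)\text{ is strong on }(t_0,t_2)
\text{ for some }t_2>t_1 .
\end{equation}

\subsection{Statement of main results}

\begin{theorem}[Local well-posedness]\label{T1}
Let $3<p<\infty$, $\uu_0\in\cB^0_p$ and $\phi_0\in H^2_N$. There is a maximal time
$T^*\in(0,\infty]$ such that a weak solution with these data is strong on $(0,T^*)$. All weak
solutions with these data coincide on $[0,T^*)$.
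\end{theorem}

If $T^*<\infty$, then weak continuity determines $\uu(T^*)$ as well. The exponent $p$ in the next
theorem need not be the one attached to the data.

\begin{theorem}[Blow-up criteria]\label{T2}
In the setting of Theorem \ref{T1}, suppose that $T^*<\infty$. Then, for all $3<p<\infty$ and
$1\le r<\infty$,
\begin{equation}\label{lim}
\lim_{t\uparrow T^*}\|\uu(t)\|_{\cB_{p,r}}=\lim_{t\uparrow T^*}\|\uu(t)\|_{L^{3,r}}=\infty .
\end{equation}
Moreover, if $\uu(T^*)\in\cB^0_p$, then $\|\uu(t)\|_{\cB_{p,\infty}}\to\infty$ as $t\uparrow T^*$.
\end{theorem}

\begin{theorem}[Conditional uniqueness]\label{T3}
Let $X=L^{3,r}$ or $X=\cB_{p,r}$, where $3<p<\infty$ and $1\le r<\infty$. Let $(\uu,\phi)$ be a
weak solution with $\|\uu(\cdot)\|_X\in L^\infty(0,T)$. Then it is strong on $(0,T]$, and every
weak solution with the same data coincides with it on $[0,T]$.
\end{theorem}

\begin{theorem}[Non-uniqueness]\label{T4}
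Let $\phi_0\in H^2_N$ and $x_0\in\Omega$ be arbitrary. There exist $T>0$ and $\uu_0\in\Hs$,
compactly supported in $\Omega$ and smooth away from $x_0$, such that the data $(\uu_0,\phi_0)$
admit a continuum of weak solutions with
\[
\uu\in C([0,T];\Hs)\cap L^\infty(0,T;L^{3,\infty}).
\]
They satisfy the energy equality on $[0,T]$, and no two of them agree on an interval $(0,t)$.
\end{theorem}

\begin{remark}
By \eqref{emb}, Theorems \ref{T3} and \ref{T4} show that $L^\infty(0,T;L^{3,r})$ and
$L^\infty(0,T;\cB_{p,r})$ are uniqueness classes if and only if $r<\infty$. Likewise, $\cB^0_p$
cannot be replaced by $\cB_{p,\infty}$ in Theorem \ref{T1}. Since $W^{1,3/2}\subset L^3$,
Theorems \ref{T2} and \ref{T3} contain the endpoints $\uu\in L^\infty L^3$ and
$\nabla\uu\in L^\infty L^{3/2}$ of the criteria in \cite{WY}.
\end{remark}

\section{Weak Solutions with Critical Initial Data}

\subsection{The phase-field equation with prescribed velocity}

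The phase function enters \eqref{NS} only through
\[
a=\nu(\phi),\qquad \gv=\mu\nabla\phi .
\]
The first lemma controls both by the $L^2L^2$-norm of the velocity.

\begin{lemma}\label{Lphase}
Let $\phi_0\in H^2_N$ and $\bb\in L^2(0,T;\Hs)$ with $\|\bb\|_{L^2L^2}\le R$. The problem
\eqref{CH}--\eqref{IBC} for $\phi$, with $\bb$ in place of $\uu$, has a unique solution in the class
\eqref{class} with $\mu\in L^2H^1$. It satisfies
\begin{gather}
\big[E(\phi)\big]_{t_0}^t+\int_{t_0}^t\!\int_\Omega m(\phi)|\nabla\mu|^2
=-\int_{t_0}^t(\gv,\bb),\qquad 0\le t_0\le t\le T,\label{Eid}\\
|a(x,t)-a(x',t')|\le C\big(|x-x'|^{1/2}+|t-t'|^{1/12}\big),\label{Hol}\\
\|\nabla a\|_{L^\infty L^6}+\|\nabla a\|_{L^{12}L^\infty}+\|\gv\|_{L^2L^2}\le C.\label{ag}
\end{gather}
For two such velocities $\bb_1,\bb_2$, the same $\phi_0$, and $t\le T$,
\begin{equation}\label{stab}
\|a_1-a_2\|_{L^\infty(\Omega\times(0,t))}+\|\gv_1-\gv_2\|_{L^2(0,t;L^2)}
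\le C\|\bb_1-\bb_2\|_{L^2(0,t;L^2)} .
\end{equation}
Here $C$ depends on $\phi_0$, $R$ and an upper bound for $T$, but not otherwise on the velocities.
\end{lemma}

\begin{proof}
We use the Galerkin scheme of \cite[Section 3.1]{WY} without the momentum equation. Only the energy
estimate changes. It is shown there that $E(\phi)\ge\frac14\|\omega\|^2-C$ and
$\|\phi\|_{H^1}\le C(1+\|\omega\|)$. Since $f'\ge-1$, we also have
$\|\Delta\phi\|^2\le\|\omega\|^2+2\|\nabla\phi\|^2$. Hence $\|\phi\|_{H^2}^2\le C(E(\phi)+C)$, and
\[
\frac{\mathrm d}{\mathrm dt}E(\phi)+m_*\|\nabla\mu\|^2\le(\phi\bb,\nabla\mu)
\le\frac{m_*}2\|\nabla\mu\|^2+C\|\bb\|^2(E(\phi)+C).
\]
Gronwall's lemma bounds $\phi$ in $L^\infty H^2$ and $\nabla\mu$ in $L^2L^2$. The equation then
bounds $\partial_t\phi$ in $L^2(H^1)^*$. The elliptic estimates of \cite{WY} for $\mu$ in $L^2H^1$
and for $\phi$ in $L^2H^5$ do not involve the velocity. This gives existence, and \eqref{Eid}
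follows by testing with $\mu$, as in \cite[Section 3.2]{WY}. The bounds \eqref{Hol} and \eqref{ag}
follow from $H^2\subset C^{1/2}$, from $\phi\in C^{1/2}([0,T];(H^1)^*)$, and from
\[
\|\psi\|_\infty\le C\|\psi\|_{(H^1)^*}^{1/6}\|\psi\|_{H^2}^{5/6},\qquad
\|\nabla\psi\|_\infty\le C\|\psi\|_{H^2}^{5/6}\|\psi\|_{H^5}^{1/6}.
\]

Let hats denote differences of two solutions. Then $\hat\phi$ has zero mean and
$\hat\mu=\Delta^2\hat\phi+G$. By \cite[Lemma 3.2]{WY}, whose proof uses only the $H^2$-bounds,
\[
\|G\|_{H^1}\le C\|\nabla\Delta\hat\phi\|+C(1+\|\phi_1\|_{H^3}+\|\phi_2\|_{H^3})\|\Delta\hat\phi\|.
\]
Testing the equation for $\hat\phi$ with $\Delta^2\hat\phi$ gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\Delta\hat\phi\|^2+m_*\|\nabla\Delta^2\hat\phi\|^2
\le\big\|\phi_1\hat\bb+\hat\phi\,\bb_2-m(\phi_1)\nabla G-(m(\phi_1)-m(\phi_2))\nabla\mu_2\big\|\,
\|\nabla\Delta^2\hat\phi\|.
\]
We use $\|\hat\phi\|_\infty\le C\|\Delta\hat\phi\|$ and interpolate $\|\nabla\Delta\hat\phi\|$
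between $\|\Delta\hat\phi\|$ and $\|\nabla\Delta^2\hat\phi\|$. This yields
\[
\frac{\mathrm d}{\mathrm dt}\|\Delta\hat\phi\|^2+m_*\|\nabla\Delta^2\hat\phi\|^2\le C\|\hat\bb\|^2
+C\big(1+\|\bb_2\|^2+\|\nabla\mu_2\|^2+\|\phi_1\|_{H^3}^2+\|\phi_2\|_{H^3}^2\big)
\|\Delta\hat\phi\|^2 .
\]
Thus $\|\hat\phi\|_{L^\infty H^2}+\|\hat\mu\|_{L^2H^1}\le C\|\hat\bb\|_{L^2L^2}$ on every interval
$(0,t)$. This proves uniqueness and \eqref{stab}.
\end{proof}

\subsection{The momentum equation with prescribed viscosity}

Fix a finite $T$ and a function $a\ge\nu_*$ that satisfies \eqref{Hol} and \eqref{ag} on $(0,T)$.
Constants in the rest of this section may depend on $a$, $T$ and $p$, but not on the subinterval
$I=(t_0,t_1)\subset(0,T)$. Put $\cL_a\zz=\partial_t\zz-\nabla\cdot(2aD\zz)$, and denote by
$\mathrm{NS}(a,\gv)$ the problem
\[
\cL_a\uu+(\uu\cdot\nabla)\uu+\nabla P=\gv,\qquad\nabla\cdot\uu=0,\qquad
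\uu|_{\partial\Omega}=\mathbf 0 .
\]
Subtracting \eqref{Eid} from \eqref{EI} shows that a weak solution satisfies, for every good $t_0$,
\begin{equation}\label{KE}
\frac12\|\uu(t)\|^2+\int_{t_0}^t\!\int_\Omega2a|D\uu|^2\le\frac12\|\uu(t_0)\|^2
+\int_{t_0}^t(\gv,\uu),\qquad t\ge t_0 .
\end{equation}

Given $p\in(3,\infty)$, set $\pb=2p$ and $2/\qb+3/\pb=1$, so that $\pb>6$ and $2<\qb<4$. Define
\[
\cS(I)=L^{\qb}(I;L^{\pb}),\qquad
\|\zz\|_{\cW(I)}=\sup_{t\in\bar I}\|\zz(t)\|+\|\nabla\zz\|_{L^2(I;L^2)},\qquad
[\hh]_\lambda=\|e^{-\tau\AS}\PP\hh\|_{\cS(0,\lambda^2)} .
\]
Here $\cW(I)=C_w(\bar I;\Hs)\cap L^2(I;\Vs)$. The condition $[\uu_0]_\lambda<\infty$ is that of
Farwig, Sohr and Varnhorn \cite{FSV}. The Gagliardo--Nirenberg inequality and \eqref{sg} give
\begin{equation}\label{basic}
\|\yy\otimes\zz\|_{L^2L^2}\le C\|\yy\|_{\cS}\|\zz\|_{\cW},\qquad
[\hh]_\lambda\le C_\ell\,\lambda^{1-3/\ell}\|\hh\|_\ell\quad(3<\ell\le\pb).
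\end{equation}
Finally, let $\EE_{s,\ell}(I)$ be the space of solenoidal fields that vanish on $\partial\Omega$ and
have finite norm $\|\partial_t\zz\|_{L^sL^\ell}+\|\nabla^2\zz\|_{L^sL^\ell}$. If such a field
vanishes at $t_0$, then Duhamel's formula for $\partial_t+\AS$ gives
\begin{equation}\label{Duh}
\|\nabla^j\zz(t)\|_k\le C\int_{t_0}^t(t-\tau)^{-\frac j2-\frac32(\frac1\ell-\frac1k)}
\big(\|\partial_t\zz\|_\ell+\|\nabla^2\zz\|_\ell\big)\md\tau,\qquad j=0,1,\quad k\ge\ell .
\end{equation}

\begin{lemma}\label{LMR}
Let $1<s\le2$ and $\ell\in(1,\infty)\setminus\{\frac32,3\}$, and let $|I|$ be small. For each
$\hh\in L^s(I;L^\ell)$, the problem $\cL_a\zz+\nabla\pi=\hh$, $\zz(t_0)=\mathbf 0$, has a unique
solution in $\EE_{s,\ell}(I)$, and
\begin{equation}\label{MR}
\|\zz\|_{\EE_{s,\ell}}+\|\nabla\pi\|_{L^sL^\ell}\le C\|\hh\|_{L^sL^\ell}.
\end{equation}
The same holds for the time-reversed problem.
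\end{lemma}

\begin{proof}
We use two known facts. First, if $c\in W^{1,6}(\Omega)\subset C(\overline\Omega)$ is strictly
positive, then the operator $-\PP c\Delta$ with the no-slip condition has maximal regularity in
$L^\ell_\sigma$ on finite intervals; see \cite{Sol} and \cite[Theorem 4.1]{BP}. Second, maximal
regularity does not depend on the time exponent, and it passes to families of operators with a
common domain that are norm continuous in time \cite{Am}. Hence the lemma holds on $(0,T)$ with
$\partial_t-a\Delta$ in place of $\cL_a$. Extending $\hh$ by zero, we obtain it on $I$ with the same
constant.

Now $\cL_a\zz=\partial_t\zz-a\Delta\zz-2D\zz\nabla a$. Let $1/\tilde s=1/s-1/12$. By \eqref{Duh} and
Young's inequality,
\[
\|D\zz\nabla a\|_{L^sL^\ell}\le\|\nabla a\|_{L^{12}L^\infty}\|\nabla\zz\|_{L^{\tilde s}L^\ell}
\le C|I|^{5/12}\|\zz\|_{\EE_{s,\ell}} .
\]
A Neumann series completes the proof.
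\end{proof}

\begin{lemma}\label{Lsmall}
There are $\eps_0,\lambda_0>0$ with the following property. Let $|I|\le\lambda^2\le\lambda_0^2$,
$\vv_0\in\Hs$ and $\hh\in L^2(I;L^2)$, and suppose that
\[
\eps:=[\vv_0]_\lambda+\lambda^{1/2}\|\hh\|_{L^2L^2}\le\eps_0 .
\]
Then $\mathrm{NS}(a,\hh)$ has a solution $\vv\in\cW(I)$ with $\vv(t_0)=\vv_0$ and
$\|\vv\|_{\cS(I)}\le C\eps\le1$. If $\hh=\mathbf 0$, $\pi$ is the pressure, and $\chi\in C^1(\bar I)$
vanishes near $t_0$, then
\begin{equation}\label{vreg}
\|\chi\vv\|_{\EE_{2,\pb}}+\|\chi\nabla\pi\|_{L^2L^{\pb}}\le C\|\chi'\vv\|_{L^2L^{\pb}} .
\end{equation}
\end{lemma}

\begin{proof}
For $\sF\in L^2L^2$, let $\yy_a\in\cW(I)$ solve $\cL_a\yy_a+\nabla\pi=\hh+\nabla\cdot\sF$ with
$\yy_a(t_0)=\vv_0$. Let $\yy_1$ solve the same problem with viscosity $1$. We claim that
\begin{equation}\label{transfer}
\|\yy_a\|_{\cS}\le C\|\yy_1\|_{\cS}.
\end{equation}
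Given a test field $\boldsymbol\psi$ on $\Omega\times I$, let $\zz\in\EE_{2,2}$ solve
$-\partial_t\zz-\nabla\cdot(2aD\zz)+\nabla\pi'=\boldsymbol\psi$ with $\zz(t_1)=\mathbf 0$. The
conjugate exponents satisfy $\qb'<2$ and $\pb'<6/5$. Hence $\zz\in\EE_{\qb',\pb'}$, and \eqref{MR}
holds with these exponents. Testing the equations for $\yy_a$ and $\yy_1$ with $\zz$ produces the
same data terms. Therefore
\[
\Big|\int_I(\yy_a,\boldsymbol\psi)\Big|=\Big|\int_I(\yy_1,\partial_t\zz+\Delta\zz)\Big|
\le C\|\yy_1\|_{\cS}\|\boldsymbol\psi\|_{L^{\qb'}L^{\pb'}},
\]
which proves \eqref{transfer}.

In Duhamel's formula for $\yy_1$, the kernels acting on $\|\hh\|$ and $\|\sF\|_{\pb/2}$ are bounded
by $Ct^{-1/4-1/\qb}$ and $Ct^{-1+1/\qb}$. Young's inequality, the Hardy--Littlewood--Sobolev
inequality and \eqref{transfer} give
\[
\|\yy_a\|_{\cS}\le C\big(\eps+\|\sF\|_{L^{\qb/2}L^{\pb/2}}\big).
\]
Starting from $\vv^0=\mathbf 0$, let $\vv^{k+1}$ be the solution $\yy_a$ for
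$\sF=-\vv^k\otimes\vv^k$. If $\eps_0$ is small, then $\|\vv^k\|_{\cS}\le C\eps$ and the iteration
contracts in $\cS$. The energy estimate and \eqref{basic} give
\[
\|\vv^{k+1}\|_{\cW}\le C\big(\|\vv_0\|+\|\hh\|_{L^1L^2}\big)+C\eps\|\vv^k\|_{\cW},
\]
so the iterates are also bounded in $\cW$. Their limit is the required solution.

Let $1/\tilde s=1/2-1/\qb$. By \eqref{Duh} with $k=\infty$ and the Hardy--Littlewood--Sobolev
inequality,
\[
\|(\vv\cdot\nabla)\zz\|_{L^2L^{\pb}}\le\|\vv\|_{\cS}\|\nabla\zz\|_{L^{\tilde s}L^\infty}
\le C\eps\|\zz\|_{\EE_{2,\pb}}\qquad\text{if }\zz(t_0)=\mathbf 0 .
\]
Hence, for small $\eps_0$, Lemma \ref{LMR} gives a solution $\zz\in\EE_{2,\pb}$ of
$\cL_a\zz+(\vv\cdot\nabla)\zz+\nabla\pi'=\chi'\vv$, $\zz(t_0)=\mathbf 0$, that obeys the bound in
\eqref{vreg}. The field $\chi\vv$ solves the same linear problem in $\cW$. By \eqref{basic}, the
difference has a time derivative in $L^2\Vs^*$, and the energy estimate shows that it vanishes.
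\end{proof}

\begin{lemma}\label{Lrel}
Let $\uu\in\cW(I)$ solve $\mathrm{NS}(a,\gv)$ and satisfy \eqref{KE}. Let $\vv\in\cW(I)$ solve
$\mathrm{NS}(a',\gv')$, with $\|\vv\|_{\cS(I)}\le1$. Then, with $C$ depending only on $\nu_*$, $p$
and $\Omega$,
\[
\|\uu-\vv\|_{\cW}^2\le C\Big(\|\uu(t_0)-\vv(t_0)\|^2+|I|\,\|\gv-\gv'\|_{L^2L^2}^2
+\|a-a'\|_{L^\infty}^2\|\nabla\vv\|_{L^2L^2}^2\Big).
\]
\end{lemma}

\begin{proof}
This is Serrin's argument \cite{Se63}; compare \cite[Section 3.2]{WY}. Since $\vv\in\cS$, it
satisfies the energy equality, and each of $\uu,\vv$ may be used as a test function for the other.
For $\ww=\uu-\vv$ we obtain
\[
\Big[\frac12\|\ww\|^2\Big]_{t_0}^t+\int_{t_0}^t\!\int_\Omega2a|D\ww|^2\le\int_{t_0}^t
\Big[((\ww\cdot\nabla)\ww,\vv)+(\gv-\gv',\ww)-(2(a-a')D\vv,D\ww)\Big].
\]
The integrand on the right is at most
\[
\frac{\nu_*}2\|\nabla\ww\|^2+C\big(\|\vv\|_{\pb}^{\qb}+|I|^{-1}\big)\|\ww\|^2
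+|I|\,\|\gv-\gv'\|^2+C\|a-a'\|_\infty^2\|\nabla\vv\|^2 .
\]
Korn's inequality and Gronwall's lemma finish the proof.
\end{proof}

For a given weak solution, we decrease $\lambda_0\le1$ so that
$\lambda_0^{1/2}\|\gv\|_{L^2(0,T;L^2)}\le\eps_0/2$. Lemma \ref{Lrel} then identifies $\uu$ with the
solution from Lemma \ref{Lsmall} for $\hh=\gv$, and we get the following criterion.

\begin{corollary}\label{Csmall}
Let $t_0$ be good and $|I|\le\lambda^2\le\lambda_0^2$. If $[\uu(t_0)]_\lambda\le\eps_0/2$, then
$\|\uu\|_{\cS(I)}\le C([\uu(t_0)]_\lambda+\lambda^{1/2})$.
\end{corollary}

\subsection{Splitting of the velocity}

\begin{proposition}\label{Psplit}
Let $(\uu,\phi)$ be a weak solution, $t_0$ a good time, and $I=(t_0,t_0+\lambda^2)\subset(0,T)$
with $\lambda\le\lambda_0$. Suppose that $M_\lambda(\uu(t_0))\le M$, where $M>0$. For each
$\eps\in(0,\eps_0]$ we can write $\uu=\vv+\ww$ on $I$, where $\vv$ is a solution of
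$\mathrm{NS}(a,\mathbf 0)$ given by Lemma \ref{Lsmall}, and
\[
\|\vv\|_{\cS(I)}\le C\eps,\qquad
\|\ww\|_{\cW(I)}^2\le C\big(\eps^{4-2p}M^{2p-2}\lambda+\lambda^2\big).
\]
\end{proposition}

\begin{proof}
For $j\ge0$ let $\tau_j=4^{-j}\lambda^2$ and $\hh_j=e^{-\tau_j\AS/2}\uu(t_0)$. Set
\[
\Phi_0=e^{-\tau_0\AS/2},\qquad \Phi_j=e^{-\tau_j\AS/2}-e^{-7\tau_j\AS/2}
=\int_{\tau_j/2}^{7\tau_j/2}\AS e^{-\tau\AS}\md\tau\quad(j\ge1).
\]
The series $\sum_j\Phi_j\hh_j$ telescopes and converges to $\uu(t_0)$ in $\Hs$. The hypothesis and
\eqref{sg} give
\begin{equation}\label{pieces}
\|\hh_j\|_p^p\le CM^p\tau_j^{(3-p)/2},\qquad
\|e^{-t\AS}\Phi_j\PP\|_{L^{\pb}\to L^{\pb}}\le\frac{C\tau_j}{t+\tau_j}\quad(0<t\le\lambda^2).
\end{equation}
Let $\kappa>0$, $\theta=1/(2p-4)$ and $H_j=\kappa2^{-j\theta}\tau_j^{-1/2}$. Write
$\hh_j=\hh_j^>+\hh_j^<$, where $\hh_j^>$ is the restriction of $\hh_j$ to $\{|\hh_j|>H_j\}$. Then
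\begin{align*}
\|\hh_j^>\|^2&\le H_j^{2-p}\|\hh_j\|_p^p\le CM^p\kappa^{2-p}2^{-j/2}\lambda,\\
\|\hh_j^<\|_{\pb}&\le H_j^{1/2}\|\hh_j\|_p^{1/2}\le C(M\kappa)^{1/2}2^{-j\theta/2}\tau_j^{-1/\qb}.
\end{align*}
Put $\ww_0=\sum_j\Phi_j\PP\hh_j^>$ and $\vv_0=\uu(t_0)-\ww_0=\sum_j\Phi_j\PP\hh_j^<$. The function
$\tau_j/(t+\tau_j)$ has norm $C\tau_j^{1/\qb}$ in $L^{\qb}(0,\infty)$. Summing over $j$ and using
\eqref{pieces}, we find
\[
\|\ww_0\|^2\le CM^p\kappa^{2-p}\lambda,\qquad [\vv_0]_\lambda\le C(M\kappa)^{1/2}.
\]
Take $\kappa=c\eps^2/M$, with $c$ so small that $[\vv_0]_\lambda\le\eps$. Lemma \ref{Lsmall} with
$\hh=\mathbf 0$ gives $\vv$, and Lemma \ref{Lrel} gives the bound for $\ww=\uu-\vv$.
\end{proof}

\subsection{Local well-posedness}

\textbf{Proof of Theorem \ref{T1}.} Fix a weak solution $(\uu_1,\phi_1)$ and take $T=1$ above.

\emph{Step 1. Regularity for positive times.} Let $\eps>0$ be small. Apply
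Proposition \ref{Psplit} to $\uu_1$ with $t_0=0$. Since $M_\lambda(\uu_0)\to0$, for all small
$\lambda$ we have, on $(0,\lambda^2)$,
\begin{equation}\label{dec}
\uu_1=\vv+\ww,\qquad\|\vv\|_{\cS}\le C\eps,\qquad\|\ww\|_{\cW}^2\le\eps^2\lambda .
\end{equation}
By Chebyshev's inequality there is a good time $t'\in(\lambda^2/4,\lambda^2/2)$ with
$\|\vv(t')\|_{\pb}\le C\eps\lambda^{-2/\qb}$ and $\|\ww(t')\|_6\le C\eps\lambda^{-1/2}$. Then
\eqref{basic} gives $[\uu_1(t')]_\lambda\le C\eps$. Corollary \ref{Csmall} yields
$\|\uu_1\|_{\cS(\lambda^2/2,\lambda^2)}\le C(\eps+\lambda^{1/2})$. Hence
\begin{equation}\label{dy}
\lim_{t\to0}\|\uu_1\|_{\cS(t/2,t)}=0 .
\end{equation}
By \eqref{Reg}, the solution is strong on some interval $(0,T^*)$, which we take to be maximal.

\emph{Step 2. A rate for the difference of two solutions.} Let $(\uu_2,\phi_2)$ be another weak
solution with the same data, and let $Y(t)=\sup_{\tau\le t}\|\uu_1(\tau)-\uu_2(\tau)\|^2$. This
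function is bounded. By \eqref{stab},
\begin{equation}\label{coef}
\|a_1-a_2\|_{L^\infty(\Omega\times(0,t))}^2+\|\gv_1-\gv_2\|_{L^2(0,t;L^2)}^2\le CtY(t).
\end{equation}
Fix $\eps$, let $t=\lambda^2$ be small, and take $\vv$ from \eqref{dec}. The norm
$\|\nabla\vv\|_{L^2L^2}$ is bounded independently of $\lambda$. Lemma \ref{Lrel} applied to $\uu_2$
and $\vv$ therefore gives $\|\uu_2-\vv\|_{\cW}^2\le C\lambda$. Together with \eqref{dec}, this shows
that $Y(t)\le C\sqrt t$ for small $t$.

\emph{Step 3. Uniqueness.} Let $N>1$. By \eqref{dy}, $\|\uu_1\|_{\cS(t/2N,\,t)}\le1$ for all
$t\le t_N$, with some $t_N>0$. Apply Lemma \ref{Lrel} to $\uu_2$ and $\uu_1$, starting at a time in
$(t/2N,t/N)$ that is good for $\uu_2$. In view of \eqref{coef},
\[
Y(t)\le C_1\big(Y(t/N)+tY(t)\big),\qquad t\le t_N,
\]
where $C_1\ge1$ is independent of $N$ and $t$. Choose $N=(4C_1)^2$. For small $t$ we get
$Y(t)\le2C_1Y(t/N)$, and therefore
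\[
Y(t)\le(2C_1)^kY(N^{-k}t)\le C2^{-k}\sqrt t\qquad\text{for every }k .
\]
Thus $\uu_1=\uu_2$ near $t=0$, and $\phi_1=\phi_2$ there by Lemma \ref{Lphase}. Restarting at a small
positive time that is good for both solutions, we conclude from Proposition \ref{PWY}(ii) that they
agree on $[0,T^*)$. \hfill$\square$

\section{Blow-up Criteria and Conditional Uniqueness}

\subsection{A Liouville lemma}

We recall four facts about the Navier--Stokes equations with constant viscosity $a_*>0$ and about
parabolic inequalities. Here $Q_\rho$ is a backward parabolic cylinder of radius $\rho$.
\begin{itemize}
\item[(F1)] If a suitable weak solution has $\rho^{-2}\int_{Q_\rho}(|U|^3+|P|^{3/2})$ below a
constant depending only on $a_*$, then all $\nabla^kU$ are H\"older continuous on
$\overline{Q_{\rho/2}}$ and bounded there by $C(k,a_*)\rho^{-1-k}$ \cite[Lemma 2.2]{ESS}.
\item[(F2)] The set of points near which a suitable weak solution is unbounded has zero
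one-dimensional parabolic measure \cite{CKN}. Near every other point all spatial derivatives are
bounded \cite{Se62}.
\item[(F3)] Let $\zeta$ be bounded on $\{y_3>R\}\times(s_1,1)$, with $\partial_s\zeta$ and
$\nabla^2\zeta$ square integrable on bounded subsets, and let
\begin{equation}\label{par}
|\partial_s\zeta-a_*\Delta\zeta|\le C(|\zeta|+|\nabla\zeta|).
\end{equation}
If $\zeta(\cdot,1)=0$, then $\zeta=0$ \cite[Theorem 5.1]{ESS}.
\item[(F4)] Let $O$ be a domain and $J'$ an open interval. If $\zeta$ has this regularity and
satisfies \eqref{par} on $O\times J'$, and if it vanishes on $O'\times J'$ for a ball $O'\subset O$,
then it vanishes on $O\times J'$. This follows from \cite[Theorem 4.1]{ESS}.
\end{itemize}
The next lemma is a variant of the arguments in \cite{ESS,BS}. Let $J=(\frac12,1)$.

\begin{lemma}\label{LLiou}
Let $D$ be $\R^3$ or a half-space $\{y_3>-d\}$. Let
$U\in L^\infty(J;L^2(\R^3)+L^{\pb}(\R^3))\cap L^2(J;H^1_{\rm loc}(\R^3))$ be weakly continuous on
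$\bar J$ and vanish outside $D$. Suppose that $(U,P)$ is a suitable weak solution in $D\times J$
with viscosity $a_*$, that
\begin{equation}\label{decay}
U\in L^{10/3}(D\times J)+L^{\pb}(D\times J),\qquad
\nabla P\in L^2L^{\pb}+L^2L^2+L^{3/2}L^{9/8}\ \text{ on }D\times J,
\end{equation}
and that $\operatorname{curl}U(1)=0$ in $D$. Then $U=0$.
\end{lemma}

\begin{proof}
Let $B=B(y,1)$ with $y_3$ large. By \eqref{decay}, the Poincar\'e--Sobolev inequality and dominated
convergence,
\[
\int_J\int_B\big(|U|^3+|P-(P)_B|^{3/2}\big)\to0\qquad\text{as }y_3\to\infty,
\]
uniformly in $(y_1,y_2)$. Here $(P)_B$ is the mean over $B$. Fix $s_1\in J$. By (F1) there is $R$
such that $U$ and its spatial derivatives are bounded and continuous on $\{y_3>R\}\times[s_1,1]$.
The vorticity $\zeta$ satisfies \eqref{par} there, so it vanishes there by (F3).

By (F2), for a.e. $s\in(s_1,1)$ the slice $D\times\{s\}$ contains no singular point. Take such an $s$
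and any domain $O\Subset D$ that meets $\{y_3>R\}$. Then $U$ and its spatial derivatives are bounded
on $O\times J'$ for an interval $J'\ni s$, and (F4) gives $\zeta(s)=0$ in $O$. Thus $U(s)$ is
harmonic in $D$. For a.e. $s$ it has zero trace on $\partial D$. After odd reflection if
$D\ne\R^3$, it is an entire harmonic function in $L^2+L^{\pb}$, hence zero. Since $s_1$ is arbitrary,
weak continuity gives $U=0$ on $\bar J$.
\end{proof}

\subsection{Blow-up criteria}

\textbf{Proof of Theorem \ref{T2}.} Put $T=T^*$. It suffices to rule out the following situation:
\begin{equation}\label{contra}
\uu(T)\in\cB^0_p,\qquad t_n\uparrow T,\qquad\|\uu(t_n)\|_{\cB_{p,\infty}}\le M .
\end{equation}
Indeed, suppose that \eqref{lim} fails. Then some sequence $\uu(t_n)$ is bounded in $\cB_{p,r}$.
Lower semicontinuity gives $\uu(T)\in\cB_{p,r}$, and \eqref{contra} follows from \eqref{emb}.

Assume \eqref{contra}, and let $\lambda_n=\sqrt{T-t_n}$. For large $n$, Proposition \ref{Psplit} gives
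$\uu=\vv_n+\ww_n$ on $(t_n,T)$. The parameter $\eps$ will be fixed in Step 2. Constants $C$ are
independent of $n$, $M$ and $\eps$, while constants $C_M$ may depend on $M$ and $\eps$. For points
$x_n\in\Omega$, also to be chosen in Step 2, set $\Omega_n=(\Omega-x_n)/\lambda_n$ and
\[
(U_n,V_n,W_n,P_n,G_n,a_n)(y,s)
=(\lambda_n\uu,\lambda_n\vv_n,\lambda_n\ww_n,\lambda_n^2P,\lambda_n^3\gv,a)
(x_n+\lambda_ny,\,t_n+\lambda_n^2s).
\]
Extend $U_n,V_n,W_n$ by zero outside $\Omega_n$. On the time interval $(0,1)$,
\begin{equation}\label{resc}
\|V_n\|_{\cS}\le C\eps,\qquad\|W_n\|_{\cW}\le C_M,\qquad\|G_n\|_{L^2L^2}\le C\lambda_n^{1/2}.
\end{equation}
The inequalities \eqref{basic}, \eqref{Duh}, \eqref{MR} and \eqref{vreg} are scale invariant. They
therefore hold on $\Omega_n$ with unchanged constants.

\emph{Step 1. Uniform estimates.} Take a cut-off in \eqref{vreg} that equals $1$ for $s\ge\frac14$,
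and use \eqref{Duh} with $\ell=\pb>6$. If $\Pi_n$ is the pressure of $V_n$, then on $(\frac14,1)$
\begin{equation}\label{Vb}
\|V_n\|_{\EE_{2,\pb}}+\|\nabla\Pi_n\|_{L^2L^{\pb}}+\|V_n\|_{L^\infty(L^{\pb}\cap L^\infty)}
+\|\nabla V_n\|_{L^2L^\infty}\le C\eps .
\end{equation}
Next let $\chi(s)$ vanish for $s\le\frac14$ and equal $1$ for $s\ge\frac12$. Then
$\cL_{a_n}(\chi W_n)+\chi\nabla(P_n-\Pi_n)=\hh_1+\hh_2$, where
\[
\hh_1=\chi'W_n+\chi\big(G_n-(V_n\cdot\nabla)W_n-(W_n\cdot\nabla)V_n\big),\qquad
\hh_2=-\chi(W_n\cdot\nabla)W_n .
\]
By \eqref{resc} and \eqref{Vb}, $\|\hh_1\|_{L^2L^2}\le C_M$. Since
$\|\hh_2\|_{9/8}\le C\|W_n\|^{2/3}\|\nabla W_n\|^{4/3}$, also $\|\hh_2\|_{L^{3/2}L^{9/8}}\le C_M$.
Solve the linear problems for $\hh_1$ and $\hh_2$ separately by Lemma \ref{LMR}; this decomposition
follows \cite{BS}. For every $s_1<1$ we have $\chi W_n\in\EE_{2,2}(0,s_1)\subset\EE_{3/2,9/8}(0,s_1)$,
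because $\uu$ is strong before $T$. By uniqueness, $\chi W_n$ is the sum of the two solutions. Hence
\begin{equation}\label{dtP}
\partial_sU_n\text{ and }\nabla P_n\text{ are bounded in }L^2L^{\pb}+L^2L^2+L^{3/2}L^{9/8}
\text{ on }\Omega_n\times J .
\end{equation}

\emph{Step 2. Concentration.} Choose $s_n\in(\frac12,\frac34)$ such that
\[
\|V_n(s_n)\|_{\pb}\le C\eps,\qquad\|W_n(s_n)\|_{H^1}+\|\nabla V_n(s_n)\|_\infty\le C_M .
\]
In this step all fields are evaluated at $s_n$. Let $t_n'=t_n+\lambda_n^2s_n$. By \eqref{Reg} and the
maximality of $T^*$, we have $\uu\notin\cS(t_n',T)$. Corollary \ref{Csmall} thus gives
$[\uu(t_n')]_{\lambda_n}>\eps_0/2$.

Tile $\R^3$ by unit cubes $Q$. For $\kappa>0$, let $Z$ be the union of the cubes with
$\|W_n\|_{L^4(Q)}>\kappa$. There are at most $C_M\kappa^{-4}$ of them, and
\[
\|W_n\|_{L^4(\R^3\setminus Z)}^4\le\kappa^2\sum_Q\|W_n\|_{L^4(Q)}^2\le C\kappa^2\|W_n\|_{H^1}^2 .
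\]
Write $U_n=U_n1_Z+V_n1_{\R^3\setminus Z}+W_n1_{\R^3\setminus Z}$, and use \eqref{basic} with
$\ell=4$ and $\ell=\pb$. This gives
\[
\eps_0/2\le C\|U_n\|_{L^4(Z)}+C\eps+C_M\kappa^{1/2}.
\]
Fix $\eps$ with $C\eps\le\eps_0/8$, and then $\kappa$ with $C_M\kappa^{1/2}\le\eps_0/8$. Some cube
$Q$ then satisfies $\|U_n\|_{L^4(Q)}\ge c$, with $c>0$ independent of $n$. None of the bounds above
depends on $x_n$. We may therefore choose $x_n\in\Omega$ so that
\begin{equation}\label{conc}
\|U_n(s_n)\|_{L^4(B(0,2))}\ge c .
\end{equation}

\emph{Step 3. Passage to the limit.} Along a subsequence, $x_n\to x_*$, $s_n\to s_*$, and
$\operatorname{dist}(x_n,\partial\Omega)/\lambda_n\to d\in[0,\infty]$. After a rotation, $\Omega_n$
converges locally to $D=\{y_3>-d\}$, where $D=\R^3$ if $d=\infty$. By \eqref{Hol},
$a_n\to a_*:=a(x_*,T)$ locally uniformly.

By \eqref{resc} and \eqref{Vb}, $U_n$ is bounded in $L^\infty L^2_{\rm loc}\cap L^2H^1_{\rm loc}$ on
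$\R^3\times J$, hence in $L^{10/3}_{\rm loc}$. By \eqref{dtP} and the Aubin--Lions lemma, a further
subsequence satisfies
\[
U_n\to U\ \text{in }L^3(J;L^3_{\rm loc}),\qquad
\nabla U_n\rightharpoonup\nabla U\ \text{in }L^2(J;L^2_{\rm loc}),
\]
and $U_n(s)\rightharpoonup U(s)$ in $L^2_{\rm loc}$, uniformly for $s\in\bar J$. The limit vanishes
outside $D$. Since $U_n(s_n)$ is bounded in $H^1_{\rm loc}$, it converges strongly in $L^4(B(0,2))$.
Thus \eqref{conc} gives
\begin{equation}\label{nonzero}
U(s_*)\ne0 .
\end{equation}
Normalize $P_n$ to have zero mean on a fixed ball in $D$. By \eqref{dtP}, we may assume that
$P_n\rightharpoonup P$ in $L^{3/2}(J;L^{3/2}_{\rm loc}(D))$. The global bounds \eqref{resc},
\eqref{Vb} and \eqref{dtP} pass to weak limits. They give $U\in L^\infty(L^2+L^{\pb})$ and
\eqref{decay}.

The pair $(U,P)$ solves the unforced Navier--Stokes equations in $D\times J$ with viscosity $a_*$.
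For $0\le\varphi\in C_c^\infty(D\times J)$ and large $n$, the strong solution $U_n$ satisfies
\[
\iint4a_n\big(|DU_n|^2\varphi+DU_nU_n\cdot\nabla\varphi\big)
=\iint\Big[|U_n|^2\partial_s\varphi+(|U_n|^2+2P_n)U_n\cdot\nabla\varphi+2G_n\cdot U_n\varphi\Big].
\]
The first term is lower semicontinuous, and the others converge. For solenoidal $U\in H^1_{\rm loc}$,
\[
\int4\big(|DU|^2\varphi+DU\,U\cdot\nabla\varphi\big)
=\int\big(2|\nabla U|^2\varphi-|U|^2\Delta\varphi\big),
\]
since both sides equal $-2\langle\Delta U,\varphi U\rangle$. We obtain the usual local energy
inequality, so $(U,P)$ is suitable.

\emph{Step 4. The final time.} Let $\boldsymbol\psi\in C_c^\infty(D)$ be solenoidal, and let
$\boldsymbol\psi_n=\boldsymbol\psi((\cdot-x_n)/\lambda_n)$. For large $n$ this field is supported in
$\Omega$, and
\[
(\uu(T),\boldsymbol\psi_n)=(e^{-\lambda_n^2\AS}\uu(T),\boldsymbol\psi_n)
-\int_0^{\lambda_n^2}(e^{-\tau\AS}\uu(T),\Delta\boldsymbol\psi_n)\md\tau .
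\]
By H\"older's inequality, the right-hand side is
$O\big(M_{\lambda_n}(\uu(T))\lambda_n^{-2/q+3/p'}\big)=o(\lambda_n^2)$. Hence
$(U_n(1),\boldsymbol\psi)=\lambda_n^{-2}(\uu(T),\boldsymbol\psi_n)\to0$, and so
$\operatorname{curl}U(1)=0$ in $D$. Lemma \ref{LLiou} gives $U=0$, which contradicts
\eqref{nonzero}. \hfill$\square$

\subsection{Conditional uniqueness}

\textbf{Proof of Theorem \ref{T3}.} By \eqref{emb} we may take $X=\cB_{p,r}$. Weak continuity and
lower semicontinuity extend the bound on $\|\uu(t)\|_X$ to every $t\in[0,T]$. In particular
$\uu_0\in\cB^0_p$, so Theorem \ref{T1} applies. Theorem \ref{T2} shows that $T^*>T$.
\hfill$\square$

\section{Non-uniqueness}

We take $x_0=0$ and $a_0=\nu(\phi_0)$, and we assume that $a_0(0)=1$. This is achieved by rescaling
time and velocity by the factor $a_0(0)$. The rescaling multiplies $\nu$, $m$ and $\mu\nabla\phi$ by
positive constants, which play no role below.

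\subsection{The linearized problem in the whole space}

\begin{proposition}[{\cite[Theorem 2, with Assumption 1 and Proposition 1]{HWY}}; see also
{\cite[Section 3.1 and Theorem 4.3]{Lean}}]\label{PHWY}
There exist $\alpha>0$ and solenoidal fields $\bar U$, $\bar\uu_0$, $\Xi$ on $\R^3$ with the
following properties. The field $\bar\uu_0$ is homogeneous of degree $-1$ and smooth away from the
origin. The field $\bar U$ is smooth, $\nabla\bar U\in L^2$, and
$\bar U(\xi)=\bar\uu_0(\xi)+O(|\xi|^{-2})$ at infinity. Moreover, $0\ne\Xi\in H^1$, and the fields
\[
\bar\uu=t^{-1/2}\bar U(x/\sqrt t),\qquad\dd_0=t^{\alpha-1/2}\,\Xi(x/\sqrt t)
\]
satisfy, with $\cM\zz=\bar\uu\otimes\zz+\zz\otimes\bar\uu$,
\[
\partial_t\bar\uu-\Delta\bar\uu+\PP\nabla\cdot(\bar\uu\otimes\bar\uu)=0,\qquad
\partial_t\dd_0-\Delta\dd_0+\PP\nabla\cdot\cM\dd_0=0 .
\]
\end{proposition}

The field $\bar\uu$ is smooth for $t>0$. It satisfies $|\bar\uu|\le C/(|x|+\sqrt t)$, and its gradient
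and pressure have $L^2$-norms $O(t^{-1/4})$. It is therefore a scale-invariant local Leray solution
with datum $\bar\uu_0$. By \cite[Theorem 4.1]{JS14}, the profile of such a solution satisfies
$|\nabla^k(\bar U-e^\Delta\bar\uu_0)|\le C_k(1+|\xi|)^{-3-k}$ for all $k$. Consequently,
\begin{equation}\label{ubar}
|\nabla^k\bar\uu|\le C_k(|x|+\sqrt t)^{-1-k},\qquad
|\nabla^k\partial_t\bar\uu|\le C_k(|x|+\sqrt t)^{-3-k}.
\end{equation}

For $0<T\le1$ and a number $\beta\in(0,\frac1{12})$ to be chosen, let $X_T$ and $Y_T$ be the Banach
spaces of vector and tensor fields on $\R^3\times(0,T)$ with norms
\begin{align*}
\|\zz\|_{X_T}&=\sup_{0<t\le T}(T/t)^\beta
\big(\|\zz\|_{L^8(0,t;L^4)}+\|\nabla\zz\|_{L^4(0,t;L^2)}\big),\\
\|\sF\|_{Y_T}&=\sup_{0<t\le T}(T/t)^\beta\|\sF\|_{L^4(0,t;L^2)} .
\end{align*}
The Navier--Stokes scaling maps $X_1$ isometrically onto $X_T$. Let $\cG\sF$ solve the Stokes system
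in $\R^3$ with viscosity $1$, force $\nabla\cdot\sF$ and zero initial data. Let $\cG_\Omega(\sF,\hh)$
solve $\cL_{a_0}\zz+\nabla\pi=\nabla\cdot\sF+\hh$ in $\Omega$ with zero initial and boundary data,
and extend it by zero. With $C$ independent of $T$,
\begin{equation}\label{Gest}
\|\cG\sF\|_{X_T}+\|\cG_\Omega(\sF,\hh)\|_{X_T}\le C\|\sF\|_{Y_T}+CT^{1/4}\|\hh\|_{L^2L^2},\qquad
\|\cM\zz\|_{Y_T}\le C\|\zz\|_{X_T}.
\end{equation}

To see this, let $A_0$ be the self-adjoint operator of the form $(2a_0D\cdot,D\cdot)$ on $\Vs$. By the
spectral theorem and Ladyzhenskaya's inequality, $e^{-tA_0}\PP\nabla\cdot$ maps $L^2$ into $L^2$,
$\Vs$ and $L^4$ with norms at most $Ct^{-1/2}$, $Ct^{-1}$ and $Ct^{-7/8}$. The
Hardy--Littlewood--Sobolev inequality gives the $L^8L^4$ bound. Maximal $L^4$-regularity in Hilbert
space \cite{dS}, applied to $A_0^{-1/2}\PP\nabla\cdot\sF$, gives the gradient bound. The same argument
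applies to $\cG$. The part $\zz=\cG_\Omega(0,\hh)$ satisfies
$t^{-1/2}\|\zz(t)\|+\|\nabla\zz(t)\|\le C\|\hh\|_{L^2(0,t;L^2)}$, which suffices since
$\beta<\frac14$. Finally, $\|\bar\uu\|_{L^8(t/2,t;L^4)}\le C$, and the bound for $\cM$ follows by
summing over dyadic intervals.

Put $K\zz=\cG\cM\zz$ and $K_\Omega\zz=\cG_\Omega(\cM\zz,\mathbf 0)$. The next lemma is a form of the
stable--unstable splitting used in \cite{JS15,HWY}.

\begin{lemma}\label{Lright}
One can choose $\beta$ so that $\mathrm{Id}+K$ has a nontrivial kernel in $X_T$ and a linear right
inverse $\mathcal R_T$ whose norm is bounded independently of $T$.
\end{lemma}

\begin{proof}
By scaling we may take $T=1$. Consider the equation
\begin{equation}\label{lin}
\partial_t\dd-\Delta\dd+\PP\nabla\cdot\cM\dd=-\PP\nabla\cdot\cM\yy .
\end{equation}
On $[1,4]$ the field $\bar\uu$ is bounded, so the energy method applies. For $\yy=\mathbf 0$ define
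$\cT:\dd(\cdot,1)\mapsto2\dd(2\,\cdot\,,4)$ on $L^2_\sigma(\R^3)$. The corresponding map $\cT_0$ for
the heat equation has norm at most $2^{-1/2}$. For bounded sets of data, $\cM\dd$ is precompact in
$L^2(1,4;L^2)$, by the Aubin--Lions lemma and the decay of $\bar\uu$. Hence $\cT-\cT_0$ is compact,
and $\cT$ has only finitely many spectral values of modulus at least $1$.

Choose $0<\beta<\min\{\alpha,\frac1{12}\}$ so that none of them has modulus $4^\beta$. Let $\Pi_-$ and
$\Pi_+$ be the real spectral projections for the inside and the outside of this circle. For some
$\gamma>0$ and all $n\ge0$,
\[
\|\cT^n\Pi_-\|\le C4^{(\beta-\gamma)n},\qquad\|\cT^{-n}\Pi_+\|\le C4^{-(\beta+\gamma)n}.
\]
Let $\|\yy\|_{X_1}\le1$. In terms of $D_k=2^k\dd(2^k\cdot\,,4^k)$, equation \eqref{lin} on
$[4^k,4^{k+1}]$ reads $D_{k+1}=\cT D_k+e_k$, for $k\le-1$. Here $e_k$ is linear in $\yy$, and
$\|e_k\|\le C4^{\beta k}$ by \eqref{Gest}. This recursion is solved by
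\[
D_k=\sum_{j<k}\cT^{k-1-j}\Pi_-e_j-\sum_{k\le j\le-1}\cT^{k-1-j}\Pi_+e_j,\qquad
\|D_k\|\le C4^{\beta k}.
\]
We obtain a solution $\dd$ of \eqref{lin} on $(0,1]$ with $\|\dd(t)\|\le Ct^{1/4+\beta}$. Then
$\|\cM\dd(t)\|\le Ct^{\beta-1/4}$, so $\|\cM\dd\|_{Y_1}\le C$. Since $\dd(t)\to0$ in $L^2$,
Duhamel's formula gives $\dd=-\cG\cM(\yy+\dd)$, and $\|\dd\|_{X_1}\le C$. Thus
$\mathcal R_1\yy=\yy+\dd$ is a bounded right inverse. Because $\|\dd_0(t)\|=Ct^{1/4+\alpha}$, the same
argument shows that $\dd_0\in X_1$ and $\dd_0+K\dd_0=0$.
\end{proof}

\subsection{Transfer to the bounded domain}

Let $B_\rho$ be the ball of radius $\rho$ about the origin, with $\overline{B_{3\rho}}\subset\Omega$.
Take $\chi\in C_c^\infty(B_{3\rho})$ equal to $1$ near $\overline{B_{2\rho}}$. Let $\mathrm{Bog}$ be
Bogovskii's right inverse of the divergence on the shell $\Sigma=\{2\rho<|x|<3\rho\}$. It maps
mean-free functions in $H^k_0(\Sigma)$ boundedly into $H^{k+1}_0(\Sigma)$, and it preserves test
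functions \cite[Section III.3]{Gal}. For a solenoidal field $\yy$ on $\R^3$, the field
\[
\cC_\rho\yy=\chi\yy-\mathrm{Bog}(\nabla\chi\cdot\yy)
\]
is solenoidal, is supported in $\overline{B_{3\rho}}$, and equals $\yy$ on $B_{2\rho}$.

\begin{lemma}\label{Lcomp}
$\|K_\Omega-K\|_{X_T\to X_T}\to0$ as $T\to0$.
\end{lemma}

\begin{proof}
Let $\|\zz\|_{X_T}\le1$ and $\sF=1_{B_\rho}\cM\zz$. By \eqref{ubar},
$\|\cM\zz-\sF\|_{Y_T}\le C_\rho T^{1/8}$. By \eqref{Gest}, it remains to compare $\yy=\cG\sF$ with
$\cG_\Omega(\sF,\mathbf 0)$. Let $\pi=\Delta^{-1}\nabla\cdot\nabla\cdot\sF$ be the pressure of $\yy$.
The derivatives of order $k$ of the Oseen kernel are $O(|x|^{-3-k})$, uniformly in time. Hence, for
$|x|\ge2\rho$ and $k\le2$,
\[
|\nabla^k\yy(x,t)|\le C_\rho|x|^{-4}\int_0^t\|\sF\|\md\tau,\qquad
|\pi(x,t)|+|\nabla\pi(x,t)|\le C_\rho\|\sF(t)\| .
\]
These bounds also control $\partial_t\yy=\Delta\yy-\nabla\pi$ on $\Sigma$. It follows that
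$\tilde\yy=\cC_\rho\yy$ satisfies $\|\yy-\tilde\yy\|_{X_T}\le C_\rho T^{3/4}$. Moreover,
$\partial_t\tilde\yy-\Delta\tilde\yy+\nabla(\chi\pi)=\nabla\cdot\sF+\ev$, where
\[
\ev=\pi\nabla\chi-2(\nabla\chi\cdot\nabla)\yy-\yy\Delta\chi
-(\partial_t-\Delta)\mathrm{Bog}(\nabla\chi\cdot\yy),\qquad\|\ev\|_{L^2L^2}\le C_\rho .
\]
Thus $\tilde\yy=\cG_\Omega(\sF-2(a_0-1)D\tilde\yy,\ev)$. On $B_{3\rho}$ we have
$|a_0-1|\le C\rho^{1/2}$, so \eqref{Gest} gives
\[
\|\tilde\yy-\cG_\Omega(\sF,\mathbf 0)\|_{X_T}\le C\rho^{1/2}\|\tilde\yy\|_{X_T}+C_\rho T^{1/4}.
\]
Therefore $\limsup_{T\to0}\|K_\Omega-K\|\le C\rho^{1/2}$, and $\rho$ is arbitrarily small.
\end{proof}

\textbf{Proof of Theorem \ref{T4}.} Fix an admissible $\rho$, and let $\tilde\uu=\cC_\rho\bar\uu$ and
$\uu_0=\cC_\rho\bar\uu_0$. By \eqref{ubar}, $\tilde\uu-\bar\uu$ is bounded on $\Omega\times(0,1)$,
$|\nabla^k\tilde\uu|\le C(|x|+\sqrt t)^{-1-k}$ for $k=0,1$, and $\tilde\uu(t)\to\uu_0$ in $L^2$ as
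$t\to0$. The pressure gradient of $\bar\uu$ is bounded on $\Sigma\times(0,1)$, and so is the pressure
once we subtract a function of time. Hence
\[
\partial_t\tilde\uu-\Delta\tilde\uu+\nabla\cdot(\tilde\uu\otimes\tilde\uu)+\nabla\tilde\pi=\ev_0,
\qquad\ev_0\in L^\infty(\Omega\times(0,1)).
\]

\emph{Step 1. The fixed point problem.} For $\|\zz\|_{X_T}\le\delta\le1$, let $\phi[\zz]$, $a[\zz]$
and $\gv[\zz]$ be given by Lemma \ref{Lphase} with $\bb=\tilde\uu+\PP(\zz|_\Omega)$. The constants
of that lemma are uniform in $\zz$ and $T\le1$. On $\Omega$ define
\[
\sF(\zz)=(\bar\uu-\tilde\uu)\otimes\zz+\zz\otimes(\bar\uu-\tilde\uu)-\zz\otimes\zz
+2(a[\zz]-a_0)D\zz+2(a[\zz]-1)D\tilde\uu ,
\]
and put $\cN(\zz)=\cG_\Omega(\sF(\zz),\gv[\zz]-\ev_0)$. Suppose that
\begin{equation}\label{fp}
\zz+K_\Omega\zz=\cN(\zz).
\end{equation}
Then $\zz$ vanishes outside $\Omega$ and belongs to $C([0,T];\Hs)\cap L^4(0,T;\Vs)$, with
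$\zz(0)=\mathbf 0$. Adding the equations for $\tilde\uu$ and $\zz$ shows that
$(\tilde\uu+\zz,\phi[\zz])$ solves \eqref{NS}--\eqref{IBC} on $(0,T)$.

\emph{Step 2. Estimates for $\cN$.} By \eqref{Hol}, $|a[\zz]-a_0|\le Ct^{1/12}$ and
$|a[\zz]-1|\le C(|x|^{1/2}+t^{1/12})$. Thus
\[
\|(a[\mathbf 0]-1)D\tilde\uu(t)\|\le C(1+|\log t|)^{1/2}+Ct^{1/12-1/4}\le Ct^{-1/6}.
\]
Since $\beta<\frac1{12}$, \eqref{Gest} and \eqref{ag} give
$\|\cN(\mathbf 0)\|_{X_T}\le CT^{1/12}$.

For $\zz_1,\zz_2$ in the ball and $\hat\zz=\zz_1-\zz_2$, \eqref{stab} and H\"older's inequality give
\[
\|a[\zz_1]-a[\zz_2]\|_{L^\infty(\Omega\times(0,t))}+\|\gv[\zz_1]-\gv[\zz_2]\|_{L^2(0,t;L^2)}
\le Ct^{3/8}(t/T)^\beta\|\hat\zz\|_{X_T}.
\]
We also have $\|D\tilde\uu(t)\|\le Ct^{-1/4}$. The Lipschitz constants in $Y_T$ of the five terms of
$\sF$ are therefore at most $CT^{1/8}$, $CT^{1/8}$, $C\delta$, $CT^{1/12}$ and $CT^{3/8}$. By
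\eqref{Gest},
\[
\|\cN(\zz_1)-\cN(\zz_2)\|_{X_T}\le C(\delta+T^{1/12})\|\hat\zz\|_{X_T}.
\]

\emph{Step 3. A family of fixed points.} Let $\Psi(\zz)=\mathcal R_T[(K-K_\Omega)\zz+\cN(\zz)]$. By
Lemmas \ref{Lright} and \ref{Lcomp} and by Step 2, we can fix $\delta$, and then $T$, so that $\Psi$
is $\frac12$-Lipschitz on the ball of radius $\delta$ and $\|\Psi(\mathbf 0)\|_{X_T}\le\delta/4$. Let
$\mathbf k$ be a unit vector in the kernel of $\mathrm{Id}+K$. For each $|\theta|\le\delta/4$, the
equation
\[
\zz=\theta\mathbf k+\Psi(\zz)
\]
has a solution $\zz^\theta$ in the ball. Applying $\mathrm{Id}+K$ shows that $\zz^\theta$ solves
\eqref{fp}. These solutions are distinct, because $\theta\mathbf k=\zz^\theta-\Psi(\zz^\theta)$.

\emph{Step 4. Properties of the solutions.} The velocity $\uu^\theta=\tilde\uu+\zz^\theta$ belongs to
$C([0,T];\Hs)\cap L^2(0,T;\Vs)$, and to $L^8(t_0,T;L^4)$ for every $t_0>0$. Hence \eqref{KE} holds with
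equality for $t_0>0$, and by continuity also for $t_0=0$. Adding \eqref{Eid} gives equality in
\eqref{EI} on $[0,T]$. We continue the solution beyond $T$ by Proposition \ref{PWY}(i), and obtain a
weak solution. If two of these solutions agreed on some interval $(0,t)$, they would agree on $[0,T]$
by Proposition \ref{PWY}(ii), which is excluded.

It remains to prove the $L^{3,\infty}$ bound. It holds for $\tilde\uu$, since $|\tilde\uu|\le C/|x|$.
Write $\zz^\theta=\cG_\Omega(\sF,\hh)$ with $\sF\in L^4L^2$ and $\hh\in L^2L^2$. The part
$\cG_\Omega(0,\hh)$ lies in $L^\infty\Vs$. Given $\tau>0$, split Duhamel's integral for
$\cG_\Omega(\sF,\mathbf 0)(t)$ at the time $\max\{t-\tau,0\}$. By the semigroup bounds stated after
\eqref{Gest}, the later part has $L^2$-norm at most $C\tau^{1/4}$, and the earlier part has $L^6$-norm
at most $C\tau^{-1/4}$. So $\zz^\theta(t)$ is bounded in $(L^2,L^6)_{1/2,\infty}=L^{3,\infty}$,
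uniformly in $t\le T$. \hfill$\square$

\end{document}
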